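\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\SH}{\mathrm{SH}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Aff}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Hm}{\mathrm{H}}
\newcommand{\HF}{\mathrm{H}\mathbf{F}_p}
\newcommand{\A}{\mathscr{A}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\cdh}{\mathrm{cdh}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Kos}{\mathrm{Kos}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
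\newtheorem{example}[theorem]{Example}

\title{On Motivic Duality and Smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a morphism of finite type between regular schemes of characteristic $p$ is smooth if and only if it satisfies smooth base change, or Poincar\'e duality after every base change, for the motivic sphere spectrum or for mod $p$ motivic cohomology. This converse to two basic theorems of the six functor formalism fails for $\ell$-adic sheaves, and it fails for motivic spectra once $p$ is inverted. As an application, over any field of characteristic $p$, a regular projective complete intersection is dualizable if and only if it is smooth. This decides, for a large family of motivic module categories, whether the theorem of Elmanto and Kolderup holds integrally. The proof uses differential forms in the cdh topology and does not use resolution of singularities.
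\end{abstract}
\maketitle

\section{Introduction}

In \cite{EK}, Elmanto and Kolderup showed that every motivic module category over a field $K$ of characteristic $p$ becomes a category of modules over a motivic ring spectrum after inverting $p$. Their geometric input is duality: every smooth $K$-scheme is dualizable in $\SH(K)[1/p]$. Over a perfect field, inverting $p$ is only a substitute for resolution of singularities, of which a formal proof has recently been announced (see \cite{JS}). Over an imperfect field it cannot be avoided, since the complement of an inseparable point of $\Aff^1$ need not be dualizable \cite[Example 5.16]{Add}.

Integral duality therefore detects something that is invisible away from $p$. In this paper we show that, among regular schemes, what it detects is exactly smoothness. Let $R$ be a motivic ring spectrum over $\FF_p$ with a unital map to $\HF$, such as the sphere $\one$, $\mathrm{MGL}$, $\mathrm{H}\ZZ$ or $\HF$ itself. Primes denote base changes.

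\begin{theorem}[See \S\ref{ss:regular}]\label{thm:main}
Let $f\colon X\to S$ be a morphism of finite type between regular $\FF_p$-schemes. The following are equivalent:
\begin{enumerate}
\item The morphism $f$ is smooth.
\item \textup{(Smooth base change.)} For every morphism $g\colon S''\to S'$ of $S$-schemes of finite type, the exchange map $f'^*g_*R\to g'_*R$ is an equivalence in $\SH(X\times_SS')$.
\item \textup{(Poincar\'e duality.)} For every $g\colon S'\to S$ of finite type, the exchange map $g'^*f^!R\to f'^!R$ is an equivalence in $\SH(X\times_SS')$.
\end{enumerate}
\end{theorem}

That (1) implies (2) and (3) is part of the six functor formalism \cite{Ay,CD}; we prove the converses. By passing to right adjoints, (2) holds whenever the functors $f'^*$ have left adjoints $f'_\#$ satisfying the base change formula. So no nonsmooth morphism of regular $\FF_p$-schemes can be added to the admissible morphisms of the premotivic categories $\SH$ and $\Mod_{\mathrm{H}\ZZ}$.

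Over $\mathbf{C}$, the corresponding fact is A'Campo's theorem that the Milnor fiber at a critical point is never acyclic \cite{AC}. Its $\ell$-adic analog in characteristic $p$ is false. The function $x^p+yz$ on $\Aff^3$ has a line of critical points, but it is a universal homeomorphism followed by a smooth map. It is thus universally locally acyclic for $\ell$-adic sheaves, and by \cite{EKh} it satisfies (2) and (3) in $\SH[1/p]$. Theorem~\ref{thm:main} says that mod $p$ motivic cohomology alone sees every critical point.

We also obtain a global statement. For a smooth $K$-scheme $u\colon U\to\Spec K$, let $\mathscr{M}_U\subseteq\SH(U)$ be the localizing subcategory generated by the image of $u^*$. It is a motivic module category on $K$ in the sense of \cite{EK}.

\begin{theorem}[See \S\ref{ss:fields}]\label{thm:fields}
Let $K$ be any field of characteristic $p$, and let $X\subseteq\PP^m_K$ be a regular closed subscheme with structure map $f$ and complement $U$. Suppose that $X$ is a complete intersection, or that $X$ has only finitely many nonsmooth points. The following are equivalent:
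\begin{enumerate}
\item The scheme $X$ is smooth over $K$.
\item The spectrum $\Sigma^\infty U_+$ is dualizable in $\SH(K)$.
\item The canonical functor $\Mod_{u_*\one}(\SH(K))\to\mathscr{M}_U$ is an equivalence.
\item The $\HF$-module $f_*\HF$ is dualizable.
\end{enumerate}
\end{theorem}

Both theorems are proved in three steps:
\begin{enumerate}
\item We reduce to a function $f$ on a smooth variety $X$ for which the diagonal has a mod $p$ cohomology class in the possibly singular scheme $X\times_{\Aff^1}X$.
\item We let this class act as a correspondence on the cdh differential forms of a highly ramified tame cover $Y=\{s^N=f\}$. This determines the shape of these forms modulo $s$ (Proposition~\ref{prop:free}).
\item We deduce that the cdh forms and the derived forms of $Y$ agree. The former vanish above the dimension, and at a critical point the latter do not.
\end{enumerate}

The second step is the main new idea. Encoding duality in a class on the diagonal goes back to Lu--Zheng \cite{LZ} and Zavyalov \cite{Za}. Correspondences were made to act on Hodge cohomology in characteristic $p$ by Chatzistamatiou--R\"ulling \cite{CR}. Comparing derived and cdh forms to detect singularities is the method of Corti\~nas--Haesemeyer--Weibel \cite{CHW}, and our ramified covers play the part of the $V$-filtration in the complex theory of higher Du Bois singularities \cite{MOPW}.

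\subsection{Overview} The paper is organized as follows:
\begin{itemize}
\item Section~\ref{sec:prelim} recalls Gysin maps, the cdh topology, and forms on valuation rings.
\item Section~\ref{sec:forms} establishes the properties of cdh differential forms that we need.
\item Section~\ref{sec:diagonal} shows that a function with a diagonal class has no critical point.
\item Section~\ref{sec:duality} deduces the two theorems above.
\end{itemize}

\subsection{Conventions and notation}
All schemes are quasi-compact separated $\FF_p$-schemes; we do not treat mixed characteristic. Regular schemes are Noetherian of finite dimension. We put $k=\overline{\FF}_p$, and unmarked products and differentials of $k$-schemes are taken over $k$. A spectrum over $\FF_p$ and its pullbacks have the same name. We write $\Hm^{a,b}_W(B)$ for the cohomology of $B$ represented by $\HF$, with supports in a closed subset $W$. If $s$ acts on a complex $C$, then $C/s$ is the cone of $s$.

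\section{Preliminaries}\label{sec:prelim}

\subsection{Gysin maps}\label{ss:gysin}
Let $g=(g_1,\dots,g_r)$ be functions on a scheme $B$, and let $i\colon V(g)\to B$ be their zero scheme. Pulling back the purity equivalence for $0\in\Aff^r$ gives a transformation
\[
\theta_g\colon\Sigma^{-2r,-r}i^*\to i^!.
\]
For $E\in\SH(\FF_p)$ and closed $W\subseteq V(g)$, it induces a Gysin map
\[
\gamma_g\colon E^{a,b}_W(V(g))\to E^{a+2r,b+r}_W(B).
\]
We use the following properties; see \cite{DJK} for the formalism.
\begin{itemize}
\item[(G1)] The transformation $\theta_g$ is compatible with arbitrary pullback and with proper pushforward. The map $\gamma_g$ is the composite of the Gysin maps of the successive $g_i$. For $\HF$ their order does not matter.
\item[(G2)] If $B$ is regular and $V(g)$ is regular of codimension $r$, then $\theta_g$ is an equivalence on every $E\in\SH(\FF_p)$. This is absolute purity in equal characteristic \cite[Appendix C]{DFJK}.
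\item[(G3)] For a single function $g$, we have $\gamma_{g^p}=0$ in $\HF$-cohomology. Indeed, $\gamma_g$ is the product with the pullback of $\partial\{z\}\in\Hm^{2,1}_0(\Aff^1)$, and $\{z^p\}=p\{z\}$.
\end{itemize}

\subsection{The cdh topology}\label{ss:cdh}
A presheaf is \emph{finitary} if it commutes with filtered colimits of rings. We take the following facts from \cite{EHIK}.
\begin{itemize}
\item On schemes of finite valuative dimension, a map of finitary cdh sheaves is an equivalence if it is one on all henselian valuation rings.
\item The cdh cohomological dimension of a scheme is at most its valuative dimension.
\item If $V$ is a henselian valuation ring and $\pp$ is a prime, then $V_\pp$ and $V/\pp$ are henselian valuation rings. A finitary cdh sheaf of coconnective complexes satisfies Milnor excision if it does so for all squares $V=V_\pp\times_{\kappa(\pp)}V/\pp$.
\end{itemize}

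We write $\Omega^j$ for the cdh sheaf associated with $j$-forms, and $\Omega=\bigoplus_j\Omega^j$. The subsheaf $\Omega^j_{\log}$ is generated by the forms $\dlog y_1\wedge\dots\wedge\dlog y_j$, where the $y_i$ are units.

\begin{theorem}[Bachmann--Elmanto--Morrow \cite{BEM}]\label{thm:bem}
For $\FF_p$-schemes $B$, the weight $j$ cohomology of $B$ represented by $\HF$ is naturally equivalent to $R\Gamma_\cdh(B,\Omega^j_{\log})[-j]$. In particular, for Noetherian $B$,
\[
\Hm^{2j,j}_W(B)\cong H^j_W(B_\cdh,\Omega^j_{\log}).
\]
\end{theorem}

\subsection{Forms on valuation rings}
Let $V$ be a valuation ring over $k$. By Gabber--Ramero \cite[\S6.5]{GR}, its cotangent complex is the flat module $\Omega^1_V$. Thus $\Omega_V$ is flat, and it embeds in the forms on the fraction field. For $g\in V$ put
\[
J_g=\ker\bigl(\Omega_V\to\Omega_{V/\sqrt{g}}\bigr).
\]
This ideal is generated by the $a$ and $da$ with $a\in\sqrt g$, and it is stable under $d$.

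\begin{lemma}\label{lem:log}
If $g\neq0$ and $y\in V[1/g]^\times$, then $\dlog y\wedge J_g\subseteq J_g$.
\end{lemma}

\begin{proof}
Replacing $y$ by $y^{-1}$ if necessary, assume $y\in V$. Let $0\ne a\in\sqrt g$. Since $da\wedge\dlog y=d(a\dlog y)$, it suffices to show that $a\dlog y\in J_g$. Now $y$ divides $a^m$ for some $m$, and we induct on $m$.

If $y$ divides $a$, then $a\dlog y=(a/y)\,dy$. This lies in $J_g$, because one of $a/y$ and $y$ lies in $\sqrt g$. Otherwise $y=ay'$ with $y'$ dividing $a^{m-1}$, and $a\dlog y=da+a\dlog y'$.
\end{proof}

\section{Differential forms in the cdh topology}\label{sec:forms}

For a $k$-scheme $B$, put
\[
\A^j(B)=R\Gamma_\cdh(B,\Omega^j),\qquad \A(B)=\bigoplus_j\A^j(B),
\]
and let $\A_W(B)$ be the version with supports. These are finitary cdh sheaves. The index $j$ is an extra grading; the de Rham differential plays no role.

\begin{lemma}\label{lem:basic}
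\leavevmode
\begin{enumerate}
\item If $B$ is affine and its local rings are valuation rings, then $\A(B)=\Omega_B$.
\item If $B\to B'$ is an \'etale map of finitely generated $k$-algebras, then $\A(B)\otimes_BB'\simeq\A(B')$.
\item If $B$ is of finite type over $k$, then $\A^j(B)=0$ for $j>\dim B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) On the small Nisnevich site of $B$ the two sides have the same stalks, and quasi-coherent sheaves have no higher cohomology.

(2) The functors $\A(-)\otimes_BB'$ and $\A(-\otimes_BB')$ are finitary cdh sheaves on $B$-schemes. They agree on valuation rings by (1).

(3) Induct on the dimension. By descent for abstract blowups we may assume that $B$ is integral, and $\A^j(B)$ is unchanged by modifications of $B$. It is therefore the complex of global sections of a sheaf on the Riemann--Zariski space of $B$. The stalks are $\Omega^j_V\subseteq\Omega^j_{k(B)}=0$.
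\end{proof}

\subsection{A K\"unneth formula}
For the next auxiliary result we use trace methods, in the manner of \cite{CHW,EM}.

\begin{proposition}\label{prop:kunneth}
Let $B$ and $X$ be affine $k$-schemes of finite type, with $X$ smooth. Then
\[
\A(B)\otimes_k\Omega_X\simeq\A(B\times X).
\]
In particular $\A(X)=\Omega_X$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:basic}(2) and induction, we may take $X=\Aff^1$. Both sides are finitary cdh sheaves in $B$. It therefore suffices to show that
\[
C^j(V)=\operatorname{cone}\bigl(\Omega^j_{V[x]}\to\A^j(V[x])\bigr)
\]
vanishes for henselian valuation rings $V$ of finite rank.

\emph{Reduction to rank at most one.} Let $\pp\subset V$ be a prime. The kernel of $\Omega_V\to\Omega_{V/\pp}$ is a $V_\pp$-module. Indeed, it is torsion free, and for $a\in\pp$ and $y\notin\pp$ we have $a/y\in\pp$ and $y^{-1}da=d(a/y)+(a/y^2)\,dy$. So it equals the kernel of $\Omega_{V_\pp}\to\Omega_{\kappa(\pp)}$, and $\A^j$ satisfies Milnor excision by \S\ref{ss:cdh}. Hence $C^j$ takes the square $V=V_\pp\times_{\kappa(\pp)}V/\pp$ to a Cartesian square, and we may assume that $V$ has rank at most one.

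\emph{The complex $C^j(V)$ lies in cohomological degrees $1$ and $2$.} The ring $V[x]$ has valuative dimension at most two, so we only need to see that $\Omega^j_{V[x]}\to H^0\A^j(V[x])$ is bijective. It is injective, by restriction to the generic point.

For surjectivity, let $F$ and $\kappa$ be the fraction field and residue field of $V$, and let $V(x)$ be the Gauss valuation ring. By Lemma~\ref{lem:basic}(1), a section $\omega$ restricts to ordinary forms on $F[x]$, $V(x)$ and $\kappa[x]$. Since $F[x]\cap V(x)=V[x]$ and $\Omega_V$ is flat, the first two come from a form on $V[x]$, which we subtract. Then $\omega$ vanishes on $F[x]$ and on $\kappa(x)$, hence on $\kappa[x]$. It thus vanishes at every point, and so on every valuation ring.

\emph{Vanishing for Hochschild homology.} For a presheaf of spectra $E$, let $\delta E$ be the cofiber of $E(V[x])\to(L_\cdh E)(V[x])$. The functor $\delta$ preserves colimits. We claim that
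\begin{equation}\label{eq:tc}
\delta\bigl(\mathrm{TC}(-\otimes_kA)/p\bigr)=0
\end{equation}
for every animated commutative $k$-algebra $A$.

Suppose first that $A$ is a polynomial ring in finitely many variables. The fiber of $\mathrm K\to\mathrm{TC}$ and the theory $\mathrm{KH}$ are cdh sheaves \cite{LT}. Moreover $\mathrm K=\mathrm{KH}$ on polynomial rings over valuation rings \cite{KM}. It follows that $L_\cdh\mathrm K(-\otimes A)=\mathrm{KH}(-\otimes A)$ and $\delta\mathrm K(-\otimes A)=0$, which gives \eqref{eq:tc}. The general case follows, because $\mathrm{TC}/p$ preserves sifted colimits of connective rings \cite{CMM}.

Now take the trivial square zero extensions $A=k\oplus k[m]$. By \cite{He}, there is a natural equivalence
\[
\colim_m\Sigma^{-m}\operatorname{fib}\bigl(\mathrm{TC}(B\oplus B[m])\to\mathrm{TC}(B)\bigr)/p\simeq\Sigma\,\mathrm{THH}(B)/p.
\]
So $\delta(\mathrm{THH}/p)=0$. As $\mathrm{THH}$ is a presheaf of $\FF_p$-modules, it is a retract of $\mathrm{THH}/p$, and $\delta\mathrm{THH}=0$. Since $\mathrm{HH}(-/k)=\mathrm{THH}\otimes_{\mathrm{THH}(k)}k$, we get $\delta\mathrm{HH}(-/k)=0$.

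\emph{Conclusion.} Derived forms agree with ordinary forms on $V[x]$ and on all valuation rings. The Hochschild--Kostant--Rosenberg filtration therefore gives a spectral sequence
\[
H^a\bigl(C^j(V)\bigr)\Longrightarrow\pi_{j-a}\,\delta\mathrm{HH}(-/k)=0,
\]
which converges because the cohomological dimension is finite. Its differentials take $(a,j)$ to $(a+r+1,j+r)$ with $r\geq1$. Only $a=1,2$ occur, so all differentials vanish and $C^j(V)=0$.
\end{proof}

\subsection{Ramified covers}
Fix a prime $\ell\ne p$, and let $N$ range over the powers of $\ell$. For a $k[t]$-scheme $B$ of finite type, put
\[
B_N=B\otimes_{k[t]}k[s]\quad(t=s^N),\qquad B_0=\{t=0\}\subseteq B.
\]
The action of $\mu_N$ splits $\A(B_N)$ into \emph{weights} $w\in\ZZ/N$. The elements $s$ and $ds$ have weight one.

\begin{lemma}\label{lem:tame}
The map $\A(B)\to\A(B_N)$ is an equivalence onto the part of weight zero.
\end{lemma}

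\begin{proof}
We may replace $B$ by a henselian valuation ring $V$, with fraction field $F$. If $t=0$ in $V$, then $V_N$ is a nilpotent thickening of $V$ and the claim is clear. So let $t\neq0$.

Let $V'$ be the integral closure of $V$ in the \'etale algebra $F[s]/(s^N-t)$. It is a finite product of valuation rings. It is also a union of finite $V_N$-algebras which agree with $V_N$ after inverting $t$. By descent for abstract blowups, the fiber of $\A(V_N)\to\A(V_N/s)=\A(V/t)$ is
\[
J'=\ker\bigl(\Omega_{V'}\to\Omega_{V'/\sqrt{t}}\bigr).
\]
We must show that the weight zero part of $J'$, which contains $J_t$ and lies in $\Omega_F$, equals $J_t$.

This part is spanned by forms $x_0\,dx_1\wedge\dots\wedge dx_j$, where the $x_i\in V'$ are nonzero and homogeneous, one of them lies in $\sqrt{tV'}$, and $x=\prod x_i$ has weight zero. Then $0\neq x\in\sqrt{tV}$, and $x_i^N$ is an element of $V$ dividing $x^N$. The form equals
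\[
N^{-j}\,x\,\dlog x_1^N\wedge\dots\wedge\dlog x_j^N,
\]
which lies in $J_x\subseteq J_t$ by Lemma~\ref{lem:log}.
\end{proof}

\subsubsection{}
The complex $\A_W(B_N)/s$ is the cohomology of the sheaf of dg algebras $\Omega\otimes\Kos(s)$, where $\Kos$ denotes the Koszul complex. It therefore has cup products. These complexes form a direct system in $N$, since $s$ becomes an $\ell$th power at the next level. Supports are always pulled back.

\begin{lemma}\label{lem:thicken}
For closed $W\subseteq B$, restriction to $s=0$ induces an equivalence
\[
\colim_N\A_W(B_N)/s\simeq\A_W(B_0).
\]
\end{lemma}

\begin{proof}
We may drop the supports. Put $k_\infty=k[t^{1/\ell^\infty}]$. The colimit is $\A(B\otimes_{k[t]}k_\infty)\otimes^L_{k_\infty}k$. So it suffices to show that
\[
\Omega_V\otimes^L_{k_\infty}k\simeq\Omega_{V/\sqrt t}
\]
for valuation rings $V$ over $k_\infty$. If $t=0$ in $V$, this follows from $k\otimes^L_{k_\infty}k=k$. Otherwise $\Omega_V$ is torsion free, and the left side is $\Omega_V/\pp\Omega_V$ with $\pp=\sqrt t$. Since $\pp=\pp^2$, we have $d\pp\subseteq\pp\Omega_V$, and the claim follows.
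\end{proof}

\subsection{Logarithmic classes and integration}
Let $i\colon W\to B$ be a closed immersion of $k$-schemes of finite type, with open complement $j$. On the cdh site of $B$ there is an exact sequence
\begin{equation}\label{eq:J}
0\to\J_W\to\Omega\to i_*\Omega\to0.
\end{equation}
Let $V$ be a henselian valuation ring over $B$, and let $g$ generate the ideal of $W$ in $V$. The stalk of $\J_W$ at $V$ is $J_g$. The functors $i_*$ and $j_*$ are exact, because $V/\sqrt g$ and $V[1/g]$ are henselian valuation rings or zero. The sheaf $\J_W$ embeds in $j_*\Omega$, and by Lemma~\ref{lem:log} the product on $j_*\Omega$ restricts to a pairing
\begin{equation}\label{eq:pairing}
j_*\Omega^d_{\log}\otimes\J_W\to\J_W.
\end{equation}

In general, multiplication by a coherent class supported on $W$ sees an infinitesimal neighborhood of $W$. For logarithmic classes it does not.

\begin{lemma}\label{lem:product}
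Let $c\in H^d_W(B_\cdh,\Omega^d_{\log})$ and $s\in\OO(B)$. If $\eta\in H^*(\A(B)/s)$ restricts to zero in $H^*(\A(W)/s)$, then $\eta\cdot c=0$ in $H^*(\A_W(B)/s)$.
\end{lemma}

\begin{proof}
By \eqref{eq:J}, the class $\eta$ comes from the cohomology of $\J_W\otimes\Kos(s)$. Let $\mathscr L$ be the fiber of $\Omega^d_{\log}\to j_*\Omega^d_{\log}$, so that $c\in H^d(B,\mathscr L)$. The product $\mathscr L\otimes\J_W\to\J_W$ is $\OO$-linearly null, because it factors through \eqref{eq:pairing}. Its source vanishes outside $W$, so its refinement with supports in $W$ is null as well. Now tensor with $\Kos(s)$.
\end{proof}

\subsubsection{}\label{ss:lambda}
Let $W=V(g)$ for a function $g$. The boundary of \eqref{eq:J}, followed by the product with $\dlog g$, is a map of $\Omega$-modules
\[
\lambda_g\colon i_*\Omega\to\J_W[1]\to\Omega[1].
\]
It is compatible with all pullbacks. Multiplication by $\dlog g$ maps \eqref{eq:J} to the triangle associated with $\Omega\to j_*\Omega$. Hence $\lambda_g(1)=\pm\,\partial\dlog g$ in $H^1_W(B,\Omega^1)$.

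\subsubsection{}\label{ss:int}
Let $X$ be a smooth affine $k$-scheme of dimension $n$, with \'etale coordinates and a function $f$. Let $B$ be affine of finite type, with a map $(e,t)\colon B\to X\times\Aff^1$. Write $\Gamma\subseteq B\times X$ for the graph of $e$, and put
\[
Z_B=\{(b,x):f(x)=t(b)\}\subseteq B\times X.
\]
By Proposition~\ref{prop:kunneth} and Lemma~\ref{lem:basic}(2), we have
\[
\A_\Gamma(B\times X)\simeq\A(B)\otimes_{\OO(B)}H^n_\Gamma(B\times X,\pr_2^*\Omega_X)[-n].
\]
The local cohomology group here is a free $\OO(B)$-module. The Grothendieck residue on $\Omega^n_X$ thus gives a map $\operatorname{Res}\colon\A_\Gamma(B\times X)\to\A(B)[-n]$. We define
\[
\int_B=\operatorname{Res}\circ\,\lambda_{f-t}\colon\ \A^j_{\Gamma\cap Z_B}(Z_B)\to\A^{j-n+1}(B)[1-n].
\]

Every ingredient is a map of complexes of $\Omega$-modules on the cdh site of $X\times\Aff^1$. Therefore $\int_B$ is natural in $B$ and is $\A(B)$-linear up to sign. Both properties persist after tensoring with Koszul complexes of functions on $B$.

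\section{Diagonal classes}\label{sec:diagonal}

In this section $X$ is a smooth connected $k$-scheme of dimension $n=d+1\geq1$, and $f$ is a function on $X$. Put $F=\pr_2^*f-\pr_1^*f$, so that
\[
\Delta\subseteq Z=X\times_{\Aff^1}X=V(F)\subseteq X\times X.
\]

\begin{definition}
A \emph{diagonal class} for $f$ is an element $c\in\Hm^{2d,d}_\Delta(Z)$ whose Gysin image $\gamma_F(c)$ in $\Hm^{2n,n}_\Delta(X\times X)\cong\FF_p$ is nonzero.
\end{definition}

A diagonal class restricts to a diagonal class on every nonempty open subset of $X$.

\begin{theorem}\label{thm:core}
If $f$ has a diagonal class, then $f\colon X\to\Aff^1$ is smooth.
\end{theorem}

\subsubsection{}\label{ss:setup}
Fix a diagonal class $c$, and suppose for a contradiction that $df$ vanishes at a closed point $x$. We may assume that $f(x)=0$ and that $X$ is affine with \'etale coordinates. By Theorem~\ref{thm:bem}, we view $c$ as an element of $H^d_\Delta(Z,\Omega^d_{\log})$. We apply \S\ref{ss:int} with $B=X$ and $(e,t)=(\mathrm{id},f)$, so that $Z_B=Z$.

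\begin{lemma}\label{lem:unit}
The form $df$ is nonzero, and $u=\int_Xc\in\OO(X)$ is a nonzero constant.
\end{lemma}

\begin{proof}
If $df=0$, then $f$ and $F$ are $p$th powers, so $\gamma_F=0$ by (G3). This contradicts the existence of $c$.

We may thus compute $u$ on a dense open subset with \'etale coordinates $x_1,\dots,x_d,f$. There $Z$ is smooth, and $H^d_\Delta(Z,\Omega^d_{\log})\cong\FF_p$ by purity. Put $X_i=\pr_2^*x_i-\pr_1^*x_i$. This group contains $\xi=\prod_i\partial\dlog X_i$, whose factors are defined on $X\times X$. By \S\ref{ss:lambda},
\[
\int_X\xi=\pm\operatorname{Res}\frac{dX_1\wedge\dots\wedge dX_d\wedge dF}{X_1\cdots X_d\,F}=\pm1.
\]
So $\xi$ is a generator. The class $c$ is nonzero, hence a nonzero multiple of $\xi$.
\end{proof}

\subsection{The diagonal class as a correspondence}
Regard $X$ as a $k[t]$-scheme through $f$. Put
\[
T=\Spec k[s],\qquad Y=X_N=\{s^N=f\},\qquad P=H^*(\A(Y)/s)=\bigoplus_{w\in\ZZ/N}P_w.
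\]

\begin{proposition}\label{prop:free}
For all large $N$, we have $P_w=0$ for $w\neq0,1$, and multiplication by $ds$ is a bijection $P_0\to P_1$.
\end{proposition}

\begin{proof}
The class $c$ lives on the fiber product $Z$. We first extend it to the absolute product $Y\times Y$, modulo $(s_1,s_2)$. There the two copies of $\mu_N$ act independently, and this will force the conclusion.

\emph{Extending the class.} Let $s_1,s_2$ be the two copies of $s$ on $Y\times Y$, and let $W\subseteq Y\times Y$ be the preimage of $\Delta$. Applying Lemma~\ref{lem:thicken} in each variable gives
\[
\colim_N\A_W(Y\times Y)/(s_1,s_2)\simeq\A_\Delta(X_0\times X_0).
\]
Now $X_0\times X_0=Z_0$. So for some $N\geq2$ the restriction of $c$ to $Z_0$ lifts to a class
\[
\tilde c\in H^d\bigl(\A^d_W(Y\times Y)/(s_1,s_2)\bigr).
\]
By averaging, we may assume that $\tilde c$ is invariant under $\mu_N\times\mu_N$.

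Restrict $\tilde c$ to $Z_N=Y\times_TY$, using the map $\Kos(s,s)\to\Kos(s)$ which identifies the two generators. This restriction and the pullback of $c$ have the same image on $Z_0$. By Lemma~\ref{lem:thicken} for $Z$, after enlarging $N$ we have
\begin{equation}\label{eq:agree}
\tilde c\,|_{Z_N}=c\quad\text{in }H^d\bigl(\A^d_\Delta(Z_N)/s\bigr).
\end{equation}

\emph{The correspondence.} Apply \S\ref{ss:int} to $B=Y\times T$, where $e$ is the projection to $X$ and $t=s_2^N$, with $s_2$ the coordinate on $T$. Then $Z_B=Y\times Y$ and $\Gamma\cap Z_B=W$. Let $\Lambda=\Omega_{k[s]}/s=k\oplus k\,ds$. Proposition~\ref{prop:kunneth} identifies $H^*(\A(Y\times T)/(s_1,s_2))$ with $P\otimes\Lambda$. We obtain a map
\[
\psi\colon P\to P\otimes\Lambda,\qquad\psi(\eta)=\int_{Y\times T}\pr_2^*\eta\cdot\tilde c.
\]
It is $\Lambda$-linear up to sign, since $ds_2$ comes from $B$. The first copy of $\mu_N$ fixes $\pr_2^*\eta$ and $\tilde c$, so $\psi$ takes values in $P_0\otimes\Lambda$. By equivariance for the second copy, $\psi$ preserves weights.

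\emph{Restriction to the graph.} Restriction along $(\mathrm{id},s)\colon Y\to Y\times T$ induces the multiplication map $\rho\colon P\otimes\Lambda\to P$. Over this graph, $Z_B$ restricts to $Z_N$. By naturality of the integral and \eqref{eq:agree},
\[
\rho\psi(\eta)=\int_Y\pr_2^*\eta\cdot c.
\]
On $Z_N=Y\times_TY$, the class $c$ is logarithmic and is supported on the diagonal, where $\pr_2^*\eta-\pr_1^*\eta$ vanishes. By Lemma~\ref{lem:product}, we may replace $\pr_2^*\eta$ by $\pr_1^*\eta$. Linearity then gives, for homogeneous $\eta$,
\begin{equation}\label{eq:retract}
\rho\psi(\eta)=\pm\,\eta\int_Yc=\pm\,u\eta.
\end{equation}

\emph{Conclusion.} By Lemma~\ref{lem:unit} and \eqref{eq:retract}, the map $\rho\colon P_0\otimes\Lambda\to P$ is surjective. So $P_w=0$ for $w\neq0,1$, and $P_1=P_0\,ds$. For homogeneous $a\in P_0$, the element $\psi(a)$ has weight zero, so $\psi(a)=\pm ua\otimes1$ by \eqref{eq:retract}. Hence $\psi(a\,ds)=\pm ua\otimes ds$, and $a\,ds=0$ implies $a=0$.
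\end{proof}

\subsection{Derived forms versus cdh forms}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Keep the notation of \S\ref{ss:setup}, and fix $N\geq2$ as in Proposition~\ref{prop:free}. Consider the multiplication map
\[
L=\Omega_X\otimes^L_{\Omega_{k[t]}}\Omega_{k[s]}\longrightarrow\A(Y).
\]
It is a $\mu_N$-equivariant map of complexes of graded $\Omega_{k[s]}$-modules. Let $D$ be its cone, and let $D^j_w$ be the part of form degree $j$ and weight $w$. We claim that $D=0$.

Since $N$ is prime to $p$, the weight zero part of $\Omega_{k[s]}$ is $\Omega_{k[t]}$, so that of $L$ is $\Omega_X$. The same holds for $\A(Y)$, by Lemma~\ref{lem:tame} and Proposition~\ref{prop:kunneth}. Thus $D_0=0$.

The elements $t$ and $dt$ act by zero on $\Lambda$, so
\[
L/s\simeq M\otimes\Lambda,\qquad\text{where }M=\Omega_X\otimes^L_{\Omega_{k[t]}}k.
\]
Together with Proposition~\ref{prop:free}, this shows that $(D/s)_w=0$ for $w\neq0,1$, and that $ds\colon(D/s)^{j-1}_0\to(D/s)^j_1$ is an equivalence.

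Now $(D/s)^j_w$ is the cone of $s\colon D^j_{w-1}\to D^j_w$. The first property gives $D^j_1\simeq D^j_2\simeq\dots\simeq D^j_{N-1}$. As $D_0=0$, the second gives $D^{j-1}_{N-1}[1]\simeq D^j_1$. Therefore
\[
D^j_1\simeq D^{j-1}_1[1]\quad\text{for all }j.
\]
Since $D^j=0$ for $j<0$, the claim follows by induction.

By Lemma~\ref{lem:basic}(3), we conclude that $L^j=0$, and hence $M^j=0$, for $j>n$. On the other hand $f$ is a nonzerodivisor, and the standard resolution of $k$ over $\Omega_{k[t]}$ identifies $M^j$, for $j>n$, with a shift of
\[
\OO_X/f\xrightarrow{df}\Omega^1_X/f\xrightarrow{df}\cdots\xrightarrow{df}\Omega^n_X/f.
\]
The last map is not surjective, because $f$ and $df$ vanish at $x$. This is the desired contradiction.
\end{proof}

\section{Duality over regular schemes}\label{sec:duality}

\subsection{The case of regular schemes}\label{ss:regular}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
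Assume (2) or (3). We show that $f$ is smooth at a given point $x$. Both conditions pass to open subschemes of $X$ and $S$. So we may assume that $S$ is affine and that $i\colon X\to Q$ is a closed immersion into an affine open subscheme $Q\subseteq\Aff^m_S$. We may also assume that $X$ has codimension $r$ and is the zero scheme of functions $g=(g_1,\dots,g_r)$ which are part of a regular system of parameters at $x$.

\emph{Constructing a class.} Let $i'\colon X\times_SX\to X\times_SQ$ be the base change of $i$ along $f$. Then the exchange map $\pr_2^*i^!R\to i'^!R$ is an equivalence. Under (2), this follows from localization and base change for the open immersion $Q\setminus X\to Q$. Under (3), it is the case $S'=X$, up to the twist $\Sigma^{2m,m}$.

By (G1) and (G2), it follows that
\[
\gamma_g\colon R^{2(m-r),m-r}_\Delta(X\times_SX)\to R^{2m,m}_\Delta(X\times_SQ)\cong R^{0,0}(X)
\]
is bijective. Map the preimage of $1$ along $R\to\HF$. We obtain a class
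\begin{equation}\label{eq:class}
c\in\Hm^{2(m-r),m-r}_\Delta(X\times_SX)\quad\text{with}\quad\gamma_g(c)=1.
\end{equation}

\emph{Descent to varieties.} By Popescu's theorem, $S$ is a cofiltered limit of smooth affine $\FF_p$-schemes $S_\alpha$. By continuity, $Q$, $g$ and \eqref{eq:class} descend to some $S_\alpha$. The $g_i$ are linearly independent in the cotangent space of $Q$ at $x$, hence also in that of $Q_\alpha$ at the image of $x$. So $X_\alpha$ is smooth over $\FF_p$ near that point.

It suffices to show that $X_\alpha\to S_\alpha$ is smooth there. After shrinking and extending scalars, we may therefore assume that $X$ and $S$ are smooth over $k$ and that \eqref{eq:class} holds. We will show that $f$ is then smooth.

\emph{Reduction to one function.} Suppose that the tangent map of $f$ is not surjective at some closed point. After shrinking, $X$ is connected and $S$ has \'etale coordinates $a_1,\dots,a_e$ such that $a_1f$ has a critical point. On $X\times Q$, put $A_i=\pr_2^*a_i-\pr_1^*a_i$. Near $\Delta$, the tuple $A$ cuts out $X\times_SQ$, the tuple $g$ cuts out $X\times X$, and together they cut out $X\times_SX$.

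By (G1) we have $\gamma_g\gamma_A(c)=\gamma_A\gamma_g(c)$, and the right side is nonzero by (G2). So $\gamma_A(c)$ is a nonzero class on $X\times X$ with supports in $\Delta$. This means that $\gamma_{A_2}\cdots\gamma_{A_e}(c)$ is a diagonal class for $a_1f$, contradicting Theorem~\ref{thm:core}.
\end{proof}

\subsection{The case of fields}\label{ss:fields}
We use the following observation to pass from a global hypothesis to a local one.

\begin{lemma}\label{lem:finite}
If $q$ is a finite morphism of $k$-schemes of finite type, then $q_*$ is conservative on $\SH$.
\end{lemma}

\begin{proof}
Pullbacks to points are jointly conservative \cite[Proposition B.3]{BH}. By proper base change and nil-invariance, we may therefore assume that $q$ comes from a finite field extension. The diagonal of $q$ is then open and closed up to nilpotents, so $E$ is a summand of $q^*q_*E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fields}]
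The implication (1)$\Rightarrow$(2) follows from homotopy purity and the dualizability of Thom spectra over smooth projective varieties \cite{Ay}.

On $\mathscr M_U$ the functor $u_*$ is conservative and preserves colimits. By the Barr--Beck argument of \cite[\S3]{EK}, condition (3) therefore holds if and only if $u_*\one\otimes E\to u_*u^*E$ is an equivalence for all $E$. Since $u_*u^*E=\underline{\mathrm{Hom}}(\Sigma^\infty U_+,E)$, this is equivalent to (2).

We have $\HF\otimes\Sigma^\infty U_+\simeq\Sigma^{2m,m}u_!\HF$. So (2)$\Rightarrow$(4) follows from the localization sequence for $X\subseteq\PP^m_K$.

It remains to prove (4)$\Rightarrow$(1). The module $f_*\HF$ is compact and commutes with base change, and its dual is compact. By continuity, the scheme $X$ and the duality descend to a finitely generated subfield of $K$. Regularity descends by faithful flatness. Now spread out and extend scalars to $k$. We obtain a flat projective morphism $f\colon X\to S$ of smooth $k$-schemes with $f_*\HF$ dualizable. Moreover, either $X$ is a complete intersection in $\PP^m_S$, or the nonsmooth locus of $f$ is finite over $S$.

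Suppose that $f$ is not smooth. After shrinking $S$, there is a smooth function $h$ on $S$ such that the critical locus $C$ of $hf$ is nonempty. We claim that $C$ is finite over $S$. In the second case this holds because $C$ lies in the nonsmooth locus. In the first case, the nowhere vanishing form $dh$ on $\PP^m_S$ restricts along $C$ to a section of the conormal bundle $\bigoplus_i\OO(-e_i)$ of $X$, where all $e_i>0$. This bundle has no nonzero section on an integral projective curve, so the fibers of $C\to S$ are finite.

Consider the Cartesian square
\[
\begin{array}{ccc}
X\times_{\Aff^1}X&\xrightarrow{\ i\ }&X\times X\\[2pt]
{\scriptstyle q}\big\downarrow&&\big\downarrow{\scriptstyle f\times\mathrm{id}}\\[2pt]
S\times_{\Aff^1}X&\xrightarrow{\ i'\ }&S\times X.
\end{array}
\]
Let $E$ be the cone of $\theta\colon\Sigma^{-2,-1}\HF\to i^!\HF$. The equation of $i$ is a smooth function outside $C\times X$. By (G2), $E$ is therefore supported on a closed subscheme which is finite over $S\times_{\Aff^1}X$.

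Put $G=(f\times\mathrm{id})_*\HF=\pr_1^*f_*\HF$. By (G1) and proper base change, $q_*E$ is the cone of $\Sigma^{-2,-1}i'^*G\to i'^!G$. This map is an equivalence, since $G$ is dualizable and $i'$ is the zero locus of a smooth function. By Lemma~\ref{lem:finite}, we get $E=0$.

The Gysin map for $i$ is thus bijective, and $hf$ has a diagonal class on each connected component of $X$. Theorem~\ref{thm:core} shows that $C$ is empty, which is a contradiction.
\end{proof}

\begin{example}
Let $K=\FF_p(a_0,\dots,a_m)$ with $m\geq1$, and let $X\subseteq\PP^m_K$ be the hypersurface $\sum a_ix_i^p=0$. Applying the derivations $\partial/\partial a_i$ shows that $X$ is regular, and it is nowhere smooth. So the canonical functor $\Mod_{u_*\one}(\SH(K))\to\mathscr M_U$ is not an equivalence, although by \cite{EK} it becomes one after inverting $p$.
\end{example}

\end{document}
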